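```latex
\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mesh}{\operatorname{mesh}}
\newcommand{\wk}{\operatorname{wk}}
\newcommand{\eps}{\varepsilon}

\title{A Geometric Characterization of the\\ Near Radon--Nikod\'ym Property}
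\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaufman, Petrakis, Riddle and Uhl asked which Banach spaces have the near
Radon--Nikod\'ym property. We answer this with a geometric characterization:
the property fails exactly when the space contains a bounded $\delta$-bush
whose averages converge with respect to every atomless probability measure.
Equivalently, it suffices to test the operators on $L_1$ that are continuous
for uniform convergence of distribution functions. As applications, a
subspace of the dual of a space not containing $\ell_1$ has the near
Radon--Nikod\'ym property only if it has the Radon--Nikod\'ym property, while
every $L$-embedded space, and so the predual of every von Neumann algebra, has
the near Radon--Nikod\'ym property.
\end{abstract}

\section{Introduction}

Let $X$ be a Banach space and let $L_1=L_1[0,1]$. An operator $T:L_1\to X$ is
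\emph{representable} if $Tf=\int fF$ for some bounded strongly measurable
function $F:[0,1]\to X$. It is \emph{Dunford--Pettis} if it maps weakly
compact sets to norm compact sets. The space $X$ has the Radon--Nikod\'ym
property (RNP) when all operators from $L_1$ to $X$ are representable; see
\cite{DU}. Bourgain \cite{Bourgain} proved that if $T$ is not Dunford--Pettis,
then $TD$ fails to be representable for some Dunford--Pettis operator
$D:L_1\to L_1$.

Starting from this theorem, Kaufman, Petrakis, Riddle and Uhl \cite{KPRU}
called $T$ \emph{nearly representable} if $TD$ is representable for every
Dunford--Pettis operator $D:L_1\to L_1$. A space has the \emph{near
Radon--Nikod\'ym property}, or NRNP, if every nearly representable operator
into it is representable. They asked which Banach spaces have the NRNP, and
gave partial answers: $L_1$ and all Banach lattices not containing $c_0$ have
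it. Randrianantoanina and Saab \cite{RS} studied the property in
Lebesgue--Bochner spaces, and they record $L_1/H^1$ as a further example.
Argyros and Petrakis \cite{AP} showed that nearly representable operators are
strongly regular in the sense of \cite{GGMS}. Hence $X$ has the NRNP if all
strongly regular operators from $L_1$ to $X$ are representable.

The standard example of a nearly representable operator that is not
representable is the Volterra operator
\[
V:L_1\to C[0,1],\qquad Vf(t)=\int_0^t f .
\]
More generally, a continuity property that implies near representability is
studied in \cite[Section~2]{KPRU}. In this paper we prove that a continuity
property of this kind accounts for every failure of the NRNP. To our
knowledge, no characterization of the NRNP in geometric terms was known.

We use the following terminology. Let $P$ be the set of probability densities
in $L_1$. An operator $S:L_1\to X$ is \emph{Volterra continuous} if $(Sf_n)$
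converges in norm whenever $f_n\in P$ and $(Vf_n)$ converges uniformly.

Let $m$ be Lebesgue measure and put $e_I=\mathbf 1_I/m(I)$. An \emph{interval
tree} is a sequence $(\J_n)_{n\geq0}$ of finite partitions of $[0,1)$ into
intervals of the form $[a,b)$, with $\J_0=\{[0,1)\}$, in which each $I\in\J_n$
is a union of members of $\J_{n+1}$ of length at most $m(I)/2$. These are the
\emph{children} of $I$. For $\delta>0$, a \emph{$\delta$-bush} is a bounded
family $(x_I)$ in $X$, indexed by the intervals of an interval tree, such that
\[
x_I=\sum_{J\text{ child of }I}\frac{m(J)}{m(I)}\,x_J
\qquad\text{and}\qquad
\|x_J-x_I\|\geq\delta\ \text{ for each child $J$ of $I$.}
\]
It is classical that $X$ has the RNP if and only if it contains no
$\delta$-bush for any $\delta>0$.

Our first result replaces a nearly representable operator by a Volterra
continuous one.

\begin{theorem}\label{thm:operator}
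Let $T:L_1\to X$ be nearly representable and not representable. Then there is
a Volterra continuous operator $S:L_1\to X$ with
$S(P)\subset\overline{T(P)}$ which is not representable. Moreover, $(Se_I)$ is
a $\delta$-bush for some interval tree and some $\delta>0$.
\end{theorem}

The operator has to be changed, since even a functional on $L_1$ need not be
Volterra continuous. From Theorem~\ref{thm:operator} we obtain the
characterization.

\begin{theorem}\label{thm:space}
For a Banach space $X$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ has the NRNP.
\item Every Volterra continuous operator from $L_1$ to $X$ is representable.
\item For every $\delta>0$ and every $\delta$-bush $(x_I)$ in $X$, there is an
atomless Borel probability measure $\mu$ on $[0,1]$ such that the sequence
\[
\sum_{I\in\J_n}\mu(I)\,x_I,\qquad n\geq0,
\]
does not converge in norm.
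\end{enumerate}
\end{theorem}

The averages in (iii) always diverge when $\mu$ is a point mass in $[0,1)$.
Thus the NRNP says that the divergence of a bush cannot be confined to
measures with atoms. The method of proof also decides the NRNP in two large
classes of spaces, in opposite directions.

\begin{corollary}\label{cor:dual}
Let $Y$ be a Banach space containing no copy of $\ell_1$. A closed subspace of
$Y^*$ has the NRNP if and only if it has the RNP.
\end{corollary}

A dual space $Y^*$ has the weak Radon--Nikod\'ym property exactly when $Y$
contains no copy of $\ell_1$ \cite{Janicka,Musial}. Consequently, a dual space
has the RNP if and only if it has both the weak and the near
Radon--Nikod\'ym properties.

Recall that $X$ is \emph{$L$-embedded} if $X^{**}=X\oplus_1X_s$ for some
closed subspace $X_s$. Examples are $L_1$, $L_1/H^1$, and the preduals of von
Neumann algebras and of JBW$^*$-triples; see \cite[Chapter~IV]{HWW}.

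\begin{corollary}\label{cor:Lembedded}
Every $L$-embedded Banach space has the NRNP.
\end{corollary}

This last statement needs only the easier half of our argument, together with
a lower bound for diameters of convex combinations. Chiclana \cite{Chiclana}
obtained bounds of that type in real $L_1$-spaces, and we follow his use of
quantitative dentability.

Section~\ref{sec:prelim} fixes notation and proves that Volterra continuous
operators are nearly representable. Section~\ref{sec:roadmap} introduces
persistent families, states four propositions about them, and deduces the
results above. The propositions are proved in Section~\ref{sec:aux}.

\section{Preliminaries}\label{sec:prelim}

All Banach spaces are real; a complex space is regarded as a real one. A
\emph{positive set} is a measurable subset of $[0,1]$ of positive measure. For
such a set $A$, let $P(A)$ consist of the densities in $P$ that vanish outside
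$A$. We write $\langle g,f\rangle=\int gf\,dm$ for $g\in L_\infty$ and
$f\in L_1$.

The first two lemmas are standard.

\begin{lemma}\label{lem:large}
If $T:L_1\to X$ is not representable, then there are a positive set $A$ and
$\delta>0$ such that $\diam T(P(B))>\delta$ for every positive set
$B\subset A$.
\end{lemma}

\begin{proof}
Otherwise, for each $\eps>0$, an exhaustion argument partitions $[0,1]$, up to
a null set, into countably many positive sets $B$ with
$\diam T(P(B))\leq\eps$. Then $T$ is within $\eps$ of the operator represented
by the function equal to $Te_B$ on each $B$. The representable operators form
a norm closed subspace, so $T$ is representable.
\end{proof}

\begin{lemma}\label{lem:bush}
Let $(z_I)$ be a bounded family in a Banach space $Z$, indexed by an interval
tree. Suppose that $\sum_n\eta_n<\infty$ and
\[
\Big\|z_I-\sum_{J\text{ child of }I}\frac{m(J)}{m(I)}z_J\Big\|\leq\eta_n
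\qquad(I\in\J_n).
\]
Then $Sf=\lim_n\sum_{I\in\J_n}(\int_If)\,z_I$ defines an operator
$S:L_1\to Z$. For $I\in\J_n$ we have $\|Se_I-z_I\|\leq\sum_{k\geq n}\eta_k$,
and $S(P(I))$ lies in the closed convex hull of $\{z_J:J\subset I\}$.

If an operator $S$ maps the family $(e_I)$ to a $\delta$-bush, then $S$ is not
representable.
\end{lemma}

\begin{proof}
The operators $S_nf=\sum_{I\in\J_n}(\int_If)z_I$ are uniformly bounded. For
$I\in\J_n$ and $k\geq n$ we have $S_ne_I=z_I$ and
$\|S_{k+1}e_I-S_ke_I\|\leq\eta_k$. The functions $e_I$ span a dense subspace
of $L_1$, and the first assertions follow.

If $S$ is represented by $F$, then the functions
$\sum_{I\in\J_n}\mathbf 1_ISe_I$ are the conditional expectations of $F$, and
they converge almost everywhere. For a $\delta$-bush they converge nowhere on
$[0,1)$.
\end{proof}

The next lemma is the easy direction of the characterization; compare
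\cite[Section~2]{KPRU}. It uses the representation of operators on $L_1$ by
random measures, for which see \cite{Kalton}.

\begin{lemma}\label{lem:easy}
Let $S:L_1\to X$ be an operator and let $(\J_n)$ be an interval tree. Consider
the condition
\begin{equation}\label{eq:diffuse}
\sum_{I\in\J_n}\mu(I)\,Se_I\ \text{ converges for every atomless probability
measure }\mu .
\end{equation}
If $S$ is Volterra continuous, then \eqref{eq:diffuse} holds. If
\eqref{eq:diffuse} holds, then $S$ is nearly representable.
\end{lemma}

\begin{proof}
Let $\mu$ be an atomless probability measure and put
$f_n=\sum_{I\in\J_n}\mu(I)e_I\in P$. The function $Vf_n$ differs from the
distribution function of $\mu$ by at most $\max_{I\in\J_n}\mu(I)$, which tends
to zero. This proves the first assertion.

Assume \eqref{eq:diffuse}, and let $D:L_1\to L_1$ be Dunford--Pettis. Since
$L_1\subset C[0,1]^*$ and $C[0,1]$ is separable, there is a weak-star
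measurable family of signed measures $\mu_s$, with $\|\mu_s\|\leq\|D\|$, such
that $D^*g(s)=\int g\,d\mu_s$ almost everywhere for each continuous $g$. By
dominated convergence, the same holds when $g$ is the indicator of an interval
or of a point. In particular $\mu_s(\{1\})=0$ almost everywhere.

We show that almost every $\mu_s$ is atomless. Let
$g_n=\sum_{I\in\J_n}\eps_I\mathbf 1_I$, with independent uniform signs
$\eps_I$. For each $h\in L_1$,
\[
\E\langle g_n,h\rangle^2=\sum_{I\in\J_n}\Big(\int_Ih\Big)^2\longrightarrow0 .
\]
The set $D(B_{L_\infty})$ is norm compact and $\|g_n\|_\infty\leq1$. Hence
\[
\int\max_{I\in\J_n}|\mu_s(I)|\,ds\leq\E\|D^*g_n\|_1
=\E\sup_{h\in D(B_{L_\infty})}|\langle g_n,h\rangle|\longrightarrow0 .
\]
If $t\in[0,1)$ and $I_n(t)$ is the member of $\J_n$ containing $t$, then
$\mu_s(I_n(t))\to\mu_s(\{t\})$. So Fatou's lemma shows that almost every
$\mu_s$ has no atoms.

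By \eqref{eq:diffuse} and the Jordan decomposition, the uniformly bounded
strongly measurable functions $F_n(s)=\sum_{I\in\J_n}\mu_s(I)Se_I$ converge
almost everywhere to a function $F$. For $f\in L_1$,
\[
SDf=\lim_n\sum_{I\in\J_n}\Big(\int_IDf\Big)Se_I=\lim_n\int fF_n=\int fF .
\]
Thus $SD$ is representable.
\end{proof}

\section{Roadmap and proof of the main results}\label{sec:roadmap}

The proofs rest on a dichotomy for convex combinations of the sets $T(P(A))$.
Either their diameters can be kept large while the weights are subdivided
indefinitely, or they cannot. In the first case we construct a Dunford--Pettis
operator $D$ such that $TD$ is not representable. In the second case there is
an ordinal rank, and we use it to construct a Volterra continuous operator.

A \emph{cell} is a finite list $c=(\lambda_i,A_i)_{i=1}^p$ of numbers
$\lambda_i>0$ and positive sets $A_i$, which need not be disjoint. Its
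\emph{body}, \emph{mass} and \emph{mesh} are
\[
[c]=\sum_i\lambda_iP(A_i),\qquad |c|=\sum_i\lambda_i,\qquad
\mesh(c)=\max_i\lambda_i .
\]
A \emph{shrinking} of $c$ is a cell $(\lambda_i,A_i')$ with $A_i'\subset A_i$.
A cell $d=(\kappa_j,B_j)$ \emph{refines} $c$ if there is a map $\pi$ between
the index sets such that
\[
B_j\subset A_{\pi(j)}\quad\text{for all }j,\qquad
\sum_{\pi(j)=i}\kappa_j\leq\lambda_i\quad\text{for all }i .
\]
In that case $h+[d]\subset[c]$ for some $h\geq0$ in $L_1$: place the unused
part of each weight $\lambda_i$ on $A_i$. Splitting a term $(\lambda_i,A_i)$
into several terms with the same set and the same total weight gives a
refinement with the same body.

\begin{definition}\label{def:persistent}
Let $T:L_1\to X$ and $\eps>0$. A non-empty family $\Rc$ of cells is
\emph{$\eps$-persistent} for $T$ if the following hold for every $c\in\Rc$.
\begin{enumerate}[label=\textup{(\alph*)}]
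\item $\diam T[c]>\eps$.
\item For every shrinking $c'$ of $c$ and every $\eta>0$, some $d\in\Rc$
refines $c'$ and has $\mesh(d)<\eta$.
\end{enumerate}
A family is \emph{persistent} if it is $\eps$-persistent for some $\eps>0$.
\end{definition}

For example, let $A$ be a positive set and let $\Rc(A)$ be the family of all
cells of mass one whose sets are contained in $A$. Splitting weights shows
that $\Rc(A)$ satisfies (b). So it is $\eps$-persistent as soon as all its
members satisfy (a).

The two sides of the dichotomy are the following.

\begin{proposition}\label{prop:DP}
If $T:L_1\to X$ has a persistent family, then there is a positive
Dunford--Pettis operator $D:L_1\to L_1$ such that $TD$ is not representable.
\end{proposition}

\begin{proposition}\label{prop:fusion}
If $T:L_1\to X$ is not representable and has no persistent family, then there
is a Volterra continuous operator $S:L_1\to X$ such that
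$S(P)\subset\overline{T(P)}$ and $(Se_I)$ is a $\delta$-bush for some interval
tree and some $\delta>0$.
\end{proposition}

For the corollaries, we determine which alternative occurs.

\begin{proposition}\label{prop:dual}
If some operator $T:L_1\to Y^*$ has a persistent family, then $Y$ contains a
copy of $\ell_1$.
\end{proposition}

\begin{proposition}\label{prop:Lembedded}
If $X$ is $L$-embedded, then every non-representable operator $T:L_1\to X$ has
a persistent family.
\end{proposition}

Granting these four statements, we prove the main results.

\begin{proof}[Proof of Theorem~\ref{thm:operator}]
By Proposition~\ref{prop:DP}, a nearly representable operator has no
persistent family. Proposition~\ref{prop:fusion} gives $S$, and $S$ is not
representable by Lemma~\ref{lem:bush}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Assume (i). A Volterra continuous operator is nearly representable by
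Lemma~\ref{lem:easy}, so (ii) holds. A $\delta$-bush $(x_I)$ defines, by
Lemma~\ref{lem:bush}, a non-representable operator $S$ with $Se_I=x_I$. By
(i), $S$ is not nearly representable. Therefore \eqref{eq:diffuse} fails, and
(iii) holds.

Now assume that (i) fails, and let $S$ be given by
Theorem~\ref{thm:operator}. This operator violates (ii). By
Lemma~\ref{lem:easy}, the bush $(Se_I)$ violates (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
The RNP always implies the NRNP. Suppose that a closed subspace $X$ of $Y^*$
fails the RNP, and let $T:L_1\to X$ be non-representable. Persistence is
unaffected by regarding $T$ as an operator into $Y^*$. So $T$ has no
persistent family, by Proposition~\ref{prop:dual}.
Proposition~\ref{prop:fusion} and Lemma~\ref{lem:bush} give a Volterra
continuous, non-representable operator into $X$. By Theorem~\ref{thm:space},
$X$ fails the NRNP.
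\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lembedded}]
By Propositions~\ref{prop:Lembedded} and~\ref{prop:DP}, a non-representable
operator into an $L$-embedded space is not nearly representable.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

Throughout this section we normalize so that $\|T\|\leq1$.

\subsection{From persistent families to Dunford--Pettis operators}

We shall build a martingale of densities by repeatedly passing to refinements.
For the associated operator to be Dunford--Pettis, its increments must be
small when tested against any single bounded function. Independent choices in
the different sets of a cell would ensure this. However, a persistent family
may force these choices to be correlated. The next lemma removes the
correlations by a minimax argument.

\begin{lemma}\label{lem:minimax}
Let $c=(\lambda_i,A_i)$ be a cell and let $f\in[c]$. Suppose that
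$U\subset[c]$ meets the body of every shrinking of $c$. Then there is a
finitely supported probability $p$ on $U$ such that
\[
\Big\|\sum_up(u)(u-f)\Big\|_1
+\sup_{\|g\|_\infty\leq1}\sum_up(u)\langle g,u-f\rangle^2
\leq2\sum_i\lambda_i^2 .
\]
\end{lemma}

\begin{proof}
Let $K$ be the unit ball of $L_\infty$ with the weak-star topology, a compact
metrizable space. Let $Q$ be the compact convex set of pairs $(g,\nu)$, where
$g\in K$ and $\nu$ is a Borel probability measure on $K$. Put
\[
\Psi(u;g,\nu)=\langle g,u-f\rangle+\int_K\langle h,u-f\rangle^2\,d\nu(h).
\]
The left side of the required inequality is the maximum over $Q$ of
$\sum_up(u)\Psi(u;g,\nu)$. This sum is affine in $p$, and it is affine and
continuous in $(g,\nu)$. By the minimax theorem \cite{Fan}, it suffices to
find, for each $(g,\nu)\in Q$, some $u\in U$ with
$\Psi(u;g,\nu)\leq\frac32\sum_i\lambda_i^2$.

Define $R:L_1\to L_2(\nu)$ by $(Rv)(h)=\langle h,v\rangle$. Then
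$\|R\|\leq1$ and
\[
\Psi(u;g,\nu)=\langle g,u-f\rangle+\|Ru-Rf\|^2 .
\]
Hilbert spaces have the RNP, so $R$ is represented by a function
$\rho:[0,1]\to L_2(\nu)$ with $\|\rho\|\leq1$. Write $f=\sum_i\lambda_if_i$
with $f_i\in P(A_i)$, and let $t_i$ be independent random points with
densities $f_i$. By independence, the random variable
\begin{equation}\label{eq:random}
\sum_i\lambda_ig(t_i)-\langle g,f\rangle
+\Big\|\sum_i\lambda_i\rho(t_i)-Rf\Big\|^2
\end{equation}
has expectation
$\sum_i\lambda_i^2\,\E\|\rho(t_i)-Rf_i\|^2\leq\sum_i\lambda_i^2$.

The function $w=(g,\rho)$ takes values in the separable space
$\R\oplus L_2(\nu)$. So, almost surely, $w(t_i)$ belongs to the essential
range of $w|_{A_i}$ for every $i$. Fix points $t_i$ with this property for
which \eqref{eq:random} is at most $\sum_i\lambda_i^2$. For $\theta>0$, the
sets
\[
A_i'=\{t\in A_i:\|w(t)-w(t_i)\|<\theta\}
\]
define a shrinking $c'$ of $c$. For every $u\in[c']$, the pair
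$(\langle g,u\rangle,Ru)$ is within $\theta|c|$ of $\sum_i\lambda_iw(t_i)$.
Hence, if $\theta$ is small enough,
$\Psi(u;g,\nu)\leq\frac32\sum_i\lambda_i^2$ for all $u\in[c']$. Since $U$
meets $[c']$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:DP}]
Let $\Rc$ be $\eps$-persistent, and let $M$ be the mass of one of its members.
Choose $\eta_n>0$ with $\sum_n\eta_n<\eps/8$ and $\sum_n\sqrt{\eta_n}<\infty$.
We construct an interval tree and, for each $I\in\J_n$, a cell $c_I\in\Rc$ and
functions $h_I\geq0$ and $f_I\in[c_I]$ such that
\[
\mesh(c_I)<\frac{\eta_n}{2M},\qquad
z_I:=h_I+f_I\ \text{ satisfies }\ \|z_I\|_1\leq M .
\]
In particular $|c_I|\leq M$. For the root, use
Definition~\ref{def:persistent}(b) to find the cell, take $h_I=0$, and take
any $f_I\in[c_I]$.

Suppose that $I\in\J_n$ has been treated. Let $U$ be the set of all
$u\in[c_I]$ such that $\|Tu-Tf_I\|>\eps/2$ and $u=h+f'$, where
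\[
h\geq0,\qquad f'\in[d],\qquad d\in\Rc,\qquad
\mesh(d)<\frac{\eta_{n+1}}{2M}.
\]
Given a shrinking $c'$ of $c_I$, persistence provides such a cell $d$ and
$h\geq0$ with $h+[d]\subset[c']$. Since $\diam T[d]>\eps$, the set $h+[d]$
contains a point of $U$. Thus Lemma~\ref{lem:minimax} applies to $c_I$, $f_I$
and $U$, and its right side is less than $\eta_n$.

Let $p$ be the resulting probability. For each $u$ in its support, create two
children $J$ of $I$, each of length $p(u)m(I)/2$. If $u=h+f'$ with
$f'\in[d]$ as above, put $c_J=d$, $h_J=h_I+h$ and $f_J=f'$. Then
$z_J-z_I=u-f_I$ and $\|z_J\|_1=\|z_I\|_1$. This completes the construction.

The family $(z_I)$ satisfies the hypothesis of Lemma~\ref{lem:bush} in $L_1$,
and so it defines a positive operator $D:L_1\to L_1$. It is the strong limit
of the finite rank operators $D_nf=\int fZ_n$, where
$Z_n=\sum_{I\in\J_n}\mathbf 1_Iz_I$. By the choice of the probabilities $p$,
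\[
\int\langle g,Z_{n+1}(s)-Z_n(s)\rangle^2\,ds\leq\eta_n
\qquad(\|g\|_\infty\leq1).
\]
The Cauchy--Schwarz inequality gives
$\|(D_{n+1}-D_n)f\|_1\leq\sqrt{\eta_n}\,\|f\|_2$. Hence $D$ is compact as an
operator from $L_2$ to $L_1$. A weakly compact subset of $L_1$ is uniformly
integrable, so it lies arbitrarily close to a bounded subset of $L_2$. It
follows that $D$ is Dunford--Pettis.

Finally, $\|De_I-z_I\|_1<\eps/8$ for every $I$. If $J$ is a child of $I$, then
\[
\|TDe_J-TDe_I\|\geq\|Tz_J-Tz_I\|-\frac\eps4>\frac\eps4 .
\]
By Lemma~\ref{lem:bush}, $TD$ is not representable.
\end{proof}

\subsection{From ordinal ranks to Volterra continuity}

We record two consequences of the absence of persistent families.

\begin{lemma}\label{lem:rank}
Suppose that $T$ has no $\eps$-persistent family, and let $\mathcal C$ be the
set of cells $c$ with $\diam T[c]>\eps$. There is an ordinal valued function
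$r$ on $\mathcal C$ with the following property. Every $c\in\mathcal C$ has a
shrinking $c'$ and a number $\eta>0$ such that $r(d)<r(c)$ whenever
$d\in\mathcal C$ refines $c'$ and $\mesh(d)<\eta$.
\end{lemma}

\begin{proof}
Put $\mathcal C_0=\mathcal C$. Let $\mathcal C_{\beta+1}$ consist of those
$c\in\mathcal C_\beta$ all of whose shrinkings have refinements in
$\mathcal C_\beta$ of arbitrarily small mesh. At limit ordinals take
intersections. This decreasing transfinite sequence stabilizes at a family
which is either empty or $\eps$-persistent, and hence empty. Let $r(c)$ be the
ordinal $\beta$ for which
$c\in\mathcal C_\beta\setminus\mathcal C_{\beta+1}$.
\end{proof}

The second consequence is a familiar feature of strong regularity; compare
\cite{GGMS}.

\begin{lemma}\label{lem:small}
Suppose that $T$ has no persistent family. For every positive set $A$, every
$f\in P(A)$ and every $\eps>0$, there is $c\in\Rc(A)$ with $\mesh(c)\leq1/2$
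such that $\|Tu-Tf\|\leq\eps$ for all $u\in[c]$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of the bodies of the cells $c\in\Rc(A)$ with
$\diam T[c]\leq\eps/2$. Concatenating rescaled cells shows that $\Gamma$ is
convex. For each positive set $B\subset A$, the family $\Rc(B)$ is not
$(\eps/2)$-persistent, so $\Gamma$ meets $P(B)$.

Given $g\in L_\infty$, apply this to the positive set
$B=\{t\in A:g(t)\geq\langle g,f\rangle\}$. We obtain $u\in\Gamma$ with
$\langle g,u\rangle\geq\langle g,f\rangle$. By the Hahn--Banach theorem,
$f$ belongs to the norm closure of $\Gamma$. Choose $c\in\Rc(A)$ with
$\diam T[c]\leq\eps/2$ and $\dist(f,[c])<\eps/2$, and split each of its
weights in half.
\end{proof}

The construction below is a fusion argument in the style of Mycielski
\cite{Mycielski}. At each level we shrink finitely many sets finitely many
times, once for each vector of weights in a finite grid. The grids are fine
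enough to follow every probability measure down the tree.

\begin{proof}[Proof of Proposition~\ref{prop:fusion}]
Take $A$ and $\delta$ from Lemma~\ref{lem:large}, and choose $\eta_n>0$ with
$\sum_n\eta_n<\delta/8$. For $j\geq1$, let $r_j$ be the rank given by
Lemma~\ref{lem:rank} for $\eps=1/j$.

\smallskip\noindent\emph{Construction.}
We define an interval tree, positive sets $A_I\subset A$, densities
$f_I\in P(A_I)$ and numbers $\theta_n>0$. For the root take $A_I=A$ and any
$f_I\in P(A)$, and put $\theta_0=1$.

Suppose that level $n-1$ is complete. For $I\in\J_{n-1}$, apply
Lemma~\ref{lem:small} to $A_I$, $f_I$ and $\eta_{n-1}$. For each term
$(\kappa,B)$ of the resulting cell, create a child $J$ of $I$ of length
$\kappa\,m(I)$, and provisionally set $A_J=B$. This defines $\J_n$. Let $N_n$
be its cardinality, and choose $\theta_n>0$ so that
\begin{equation}\label{eq:theta}
2N_n\theta_n\leq\theta_{n-1},\qquad N_n\theta_n\leq2^{-n}.
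\end{equation}
Let $\Lambda_n$ be the finite set of vectors $\lambda=(\lambda_J)_{J\in\J_n}$
whose entries are positive integer multiples of $\theta_n$ not exceeding $3$.

Run through the pairs $(\lambda,j)$, with $\lambda\in\Lambda_n$ and
$1\leq j\leq n$, in some order. For each pair, examine the cell
$c=(\lambda_J,A_J)_{J\in\J_n}$ formed with the current sets.
\begin{itemize}
\item If $\diam T[c]\leq1/j$, call the pair \emph{small} and change nothing.
\item Otherwise, apply Lemma~\ref{lem:rank} to $c$. Record the ordinal
$r_j(c)$ and the number $\eta$ given by that lemma, and replace the current
sets by those of the shrinking $c'$.
\end{itemize}
The sets obtained after the last pair are the final sets $A_J$. Since
$\diam T(P(A_J))>\delta$, we can choose $f_J\in P(A_J)$ with
$\|Tf_J-Tf_I\|>\delta/2$, where $I$ is the parent of $J$.

The weighted average of the densities $f_J$ over the children of $I$ belongs
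to the body of the cell supplied by Lemma~\ref{lem:small}. Hence
Lemma~\ref{lem:bush} applies to $z_I=Tf_I$ and gives an operator
$S:L_1\to X$. We have $\|Se_I-Tf_I\|<\delta/8$, so $(Se_I)$ is a
$(\delta/4)$-bush. Since $A_J\subset A_I$ whenever $J\subset I$, we also have
\begin{equation}\label{eq:inside}
S(P(I))\subset\overline{T(P(A_I))}\qquad\text{for every }I .
\end{equation}
In particular $S(P)\subset\overline{T(P)}$.

\smallskip\noindent\emph{Every atomless measure reaches a small pair.}
Let $\mu$ be an atomless probability measure and let $j\geq1$. For $n\geq1$,
let $\lambda^n\in\Lambda_n$ be determined by
\[
\mu(J)+\theta_n\leq\lambda^n_J<\mu(J)+2\theta_n\qquad(J\in\J_n).
\]
For $n\geq2$ and $I\in\J_{n-1}$, the first inequality in \eqref{eq:theta}
gives
\begin{equation}\label{eq:weights}
\sum_{J\text{ child of }I}\lambda^n_J\leq\mu(I)+2N_n\theta_n
\leq\lambda^{n-1}_I .
\end{equation}
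Also $\max_J\lambda^n_J\to0$, because $\mu$ is atomless.

We claim that $(\lambda^n,j)$ is small for some $n\geq j$. Suppose not. For
$n\geq j$, let $c_n$ be the cell examined for this pair, and let $c_n'$ be the
shrinking that replaced it. If $k>n$, then $c_k$ refines $c_n'$, by
\eqref{eq:weights} and the nesting of the sets. For large $k$, the mesh of
$c_k$ is less than the number recorded for $c_n$, and therefore
$r_j(c_k)<r_j(c_n)$. Repeating this step produces an infinite decreasing
sequence of ordinals. This proves the claim.

\smallskip\noindent\emph{Volterra continuity.}
Let $u_k\in P$, and suppose that $(Vu_k)$ converges uniformly. The limit is
continuous, so it is the distribution function of an atomless probability
measure $\mu$. Fix $j\geq1$ and choose $n\geq j$ such that $(\lambda^n,j)$ is
small. Shrinking does not increase diameters. So the cell
$c=(\lambda^n_J,A_J)_{J\in\J_n}$ formed with the final sets satisfies
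$\diam T[c]\leq1/j$.

For all large $k$, the numbers $a_J=\int_Ju_k$ satisfy
$|a_J-\mu(J)|\leq\theta_n$ for all $J\in\J_n$. By \eqref{eq:inside}, we can
write $Su_k=\sum_Ja_Jy_J$ with $y_J\in\overline{T(P(A_J))}$. The vector
$\sum_J\lambda^n_Jy_J$ lies in $\overline{T[c]}$, and its distance from $Su_k$
is at most
\[
\sum_J|\lambda^n_J-a_J|\leq3N_n\theta_n\leq3\cdot2^{-j}.
\]
Consequently $\|Su_k-Su_l\|\leq1/j+6\cdot2^{-j}$ for all large $k$ and $l$.
Since $j$ was arbitrary, $(Su_k)$ converges.
\end{proof}

\subsection{Persistent families in dual spaces}

In a dual space, weak-star compactness attaches a vector to each branch of a
sequence of refinements. We choose the shrinkings so that a bounded sequence
in the predual oscillates on these vectors.

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
Let $\Rc$ be $\eps$-persistent. We choose cells $c_k\in\Rc$, shrinkings $c_k'$
of $c_k$, and vectors $y_k\in B_Y$. Start with any $c_0\in\Rc$ and put
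$c_0'=c_0$.

Suppose that $c_{k-1}'$ has been chosen and has $N$ terms. Let
$c_k=(\lambda_j,B_j)\in\Rc$ refine it through a map $\pi_k$, with
$\mesh(c_k)<2^{-k}/N$. Since $\diam T[c_k]>\eps$, there is $y_k\in B_Y$ with
\[
\sum_j\lambda_j(b_j-a_j)>\eps,
\]
where $a_j$ and $b_j$ are the essential infimum and supremum on $B_j$ of the
function $T^*y_k\in L_\infty$. Choosing signs successively within each fiber
of $\pi_k$, we find $s_j=\pm1$ such that
\begin{equation}\label{eq:signs}
\Big|\sum_{\pi_k(j)=i}s_j\lambda_j\Big|\leq\mesh(c_k)\qquad\text{for every }i.
\end{equation}
After reversing all the signs if necessary, we also have
$\sum_js_j\lambda_j(a_j+b_j)\geq0$. Put $t_j=b_j$ if $s_j=1$, and $t_j=a_j$
otherwise. Then $|t_j|\leq1$ and
\begin{equation}\label{eq:correlation}
\sum_j\lambda_js_jt_j
=\frac12\sum_j\lambda_j(b_j-a_j)+\frac12\sum_js_j\lambda_j(a_j+b_j)
>\frac\eps2 .
\end{equation}
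Let $c_k'$ be the shrinking with sets
$B_j'=\{t\in B_j:|T^*y_k(t)-t_j|<2^{-k}\}$.

Let $\Omega$ be the inverse limit of the finite index sets under the maps
$\pi_k$. Its points are sequences $\omega=(j_k)$ with $\pi_k(j_k)=j_{k-1}$.
For an index $j$ at level $k$, the total weight of its descendants at level
$n$ is non-increasing in $n$. The limits of these totals are consistent, so
they define a finite Borel measure $\mu$ on $\Omega$. At level $k$ we have
$\mu\{j_k=j\}\leq\lambda_j$ and
\[
\gamma_k:=\sum_j\big(\lambda_j-\mu\{j_k=j\}\big)
=|c_k|-\lim_n|c_n|\longrightarrow0 .
\]
Define $\sigma_k(\omega)=s_{j_k}$ and $\tau_k(\omega)=t_{j_k}$, using the
numbers chosen at level $k$. If $1\leq l<k$, then $\tau_l$ depends only on
$j_{k-1}$. So \eqref{eq:correlation} and \eqref{eq:signs} give
\[
\int\sigma_k\tau_k\,d\mu\geq\frac\eps2-\gamma_k,\qquad
\Big|\int\sigma_k\tau_l\,d\mu\Big|\leq2^{-k}+\gamma_k .
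\]
Hence $\|\tau_k-\tau_l\|_{L_1(\mu)}\geq\eps/2-2\gamma_k-2^{-k}$, and no
subsequence of $(\tau_k)$ converges in $L_1(\mu)$.

For $\omega\in\Omega$, the sets $T(P(B_{j_k}'))$ are bounded and decrease with
$k$. Let $\xi(\omega)\in Y^*$ be a common point of their weak-star closures.
Then
\[
|\xi(\omega)(y_k)-\tau_k(\omega)|\leq2^{-k}\qquad(k\geq1).
\]
If $(y_k)$ had a weakly Cauchy subsequence, the corresponding subsequence of
$(\tau_k)$ would converge pointwise, and so in $L_1(\mu)$. Thus $(y_k)$ has no
weakly Cauchy subsequence. By Rosenthal's theorem \cite{Rosenthal}, $Y$
contains a copy of $\ell_1$.
\end{proof}

\subsection{\texorpdfstring{Persistent families in $L$-embedded spaces}
{Persistent families in L-embedded spaces}}

For a non-empty bounded set $C\subset X$, put
\[
\wk(C)=\sup\{\dist(x^{**},X):x^{**}\in\overline C^{\,w^*}\},
\]
where the closure is taken in $X^{**}$. We need two published estimates
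involving the double limit measure of weak noncompactness $\gamma$. First,
$\gamma(C)\leq2\wk(C)$ by \cite[Theorem~2.3]{AC}. Second, if $C$ is convex,
then the infimum of the radii of the slices of $C$ is at most $\gamma(C)$, by
\cite[Proposition~4.20]{CPR}. Combining them as in
\cite[Section~4.2]{Chiclana}, we obtain the following fact for bounded convex
sets $C$:
\begin{equation}\label{eq:dent}
\text{if every slice of $C$ has diameter at least $\delta$, then }
\wk(C)\geq\delta/4 .
\end{equation}

\begin{lemma}\label{lem:sum}
Let $X$ be $L$-embedded, let $C_1,\dots,C_p$ be non-empty bounded subsets of
$X$, and let $\lambda_i>0$. Then
\[
\diam\Big(\sum_i\lambda_iC_i\Big)\geq\sum_i\lambda_i\wk(C_i).
\]
\end{lemma}

\begin{proof}
By induction on $p$, it suffices to prove that
\[
\sup_{u,v\in C}\|x+\lambda(u-v)\|\geq\|x\|+\lambda\wk(C)
\]
for $x\in X$, $\lambda>0$ and a non-empty bounded set $C$. Fix $v\in C$ and
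$x^{**}\in\overline C^{\,w^*}$. Write $x^{**}=w+w_s$ with $w\in X$ and
$w_s\in X_s$, so that $\|w_s\|=\dist(x^{**},X)$. Then
\[
\|x\pm\lambda(x^{**}-v)\|=\|x\pm\lambda(w-v)\|+\lambda\|w_s\| .
\]
For one of the two signs, the right side is at least
$\|x\|+\lambda\|w_s\|$. The norm of $X^{**}$ is weak-star lower
semicontinuous, so for that sign
$\sup_{u\in C}\|x\pm\lambda(u-v)\|\geq\|x\|+\lambda\|w_s\|$. The set $C-C$ is
symmetric, and taking the supremum over $x^{**}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Lembedded}]
Take $A$ and $\delta$ from Lemma~\ref{lem:large}, and let $B\subset A$ be a
positive set. A slice of $T(P(B))$ determined by $x^*\in X^*$ contains
$T(P(B'))$, where $B'\subset B$ is a positive set on which $T^*x^*$ is close
enough to its essential supremum over $B$. Hence every slice of $T(P(B))$ has
diameter greater than $\delta$, and \eqref{eq:dent} gives
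$\wk(T(P(B)))\geq\delta/4$. By Lemma~\ref{lem:sum}, every $c\in\Rc(A)$
satisfies $\diam T[c]\geq\delta/4$. Therefore $\Rc(A)$ is
$(\delta/5)$-persistent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC}
C.~Angosto and B.~Cascales,
Measures of weak noncompactness in Banach spaces,
\emph{Topology Appl.} 156 (2009), 1412--1421.

\bibitem{AP}
S.~Argyros and M.~Petrakis,
A property of non-strongly regular operators,
in \emph{Geometry of Banach Spaces (Strobl, 1989)},
London Math. Soc. Lecture Note Ser. 158, Cambridge Univ. Press, 1990.

\bibitem{Bourgain}
J.~Bourgain,
Dunford--Pettis operators on $L^1$ and the Radon--Nikodym property,
\emph{Israel J. Math.} 37 (1980), 34--47.

\bibitem{CPR}
B.~Cascales, A.~P\'erez and M.~Raja,
Radon--Nikod\'ym indexes and measures of weak noncompactness,
\emph{J. Funct. Anal.} 267 (2014), 3830--3858.

\bibitem{Chiclana}
R.~Chiclana,
Hereditary diameter rigidity in real $L_1$-spaces,
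arXiv:2607.12770 (2026).

\bibitem{DU}
J.~Diestel and J.~J.~Uhl, Jr.,
\emph{Vector Measures},
Math. Surveys 15, Amer. Math. Soc., 1977.

\bibitem{Fan}
K.~Fan,
Minimax theorems,
\emph{Proc. Nat. Acad. Sci. U.S.A.} 39 (1953), 42--47.

\bibitem{GGMS}
N.~Ghoussoub, G.~Godefroy, B.~Maurey and W.~Schachermayer,
Some topological and geometrical structures in Banach spaces,
\emph{Mem. Amer. Math. Soc.} 70 (1987), no.~378.

\bibitem{HWW}
P.~Harmand, D.~Werner and W.~Werner,
\emph{$M$-Ideals in Banach Spaces and Banach Algebras},
Lecture Notes in Math. 1547, Springer, 1993.

\bibitem{Janicka}
L.~Janicka,
Some measure-theoretical charact
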